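\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Cm}{\mathcal{C}(\mu)}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{The densities for which Ulam's conjecture holds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ulam's method, proposed in 1960, approximates the invariant density $\rho$ of a map by the stationary densities $u_n$ of Markov chains on grids of mesh $1/n$. Ulam conjectured that $u_n\to\rho$ in $L^1$. This has been proved for various classes of expanding or piecewise convex maps.

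We determine exactly for which positive densities the conjecture holds with no assumption on the map beyond ergodicity. On the interval, let $S$ be the total variation of the singular part of the derivative of $\log\rho$. Every ergodic Borel map preserving $\rho$ satisfies $\limsup_n\|u_n-\rho\|_1\le 2\tanh(S/4)$, and a generic continuous one satisfies
\[
\liminf_{n\to\infty}\|u_n-\rho\|_1=0,\qquad \limsup_{n\to\infty}\|u_n-\rho\|_1=2\tanh(S/4).
\]
So the conjecture holds for all these maps if and only if $\log\rho$ is absolutely continuous, and its weak form holds if and only if $\log\rho$ has bounded variation.

On tori of dimension at least two, only the constant density has either property. Smoothness of the map changes this: we prove the conjecture for every ergodic member of an explicit open and dense set of smooth conservative diffeomorphisms. No hyperbolicity or mixing is needed.
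\end{abstract}

\section{Introduction}

In 1960, Ulam \cite[Chapter VI]{Ula60} proposed to compute the invariant density of a map by replacing the map with a finite Markov chain. Let $X=[0,1]$ if $d=1$ and $X=\T^d$ if $d\ge2$, and let $\lambda$ be Lebesgue measure. Divide $X$ into $n^d$ half-open cubes $I_i$ of side $1/n$, the \emph{cells of order $n$}. The \emph{Ulam matrix} of $f:X\to X$ is
\[
P_{ij}=\frac{\lambda(I_i\cap f^{-1}I_j)}{\lambda(I_i)}.
\]
A stationary vector of this matrix, spread uniformly over the cells, gives a probability measure $\nu_n=u_n\lambda$. \emph{Ulam's conjecture} asserts that if $f$ has an invariant density, then $u_n$ converges in $L^1$ to an invariant density. Its \emph{weak form} asks only for weak convergence of the measures.

Li \cite{Li76} proved the conjecture for piecewise $C^2$ interval maps with $\inf|f'|>2$, and Blank and Keller \cite{BK97} lowered the bound to $1$. Further cases include expanding maps in higher dimension \cite{DZ96}, piecewise convex maps \cite{Mil94,IGR24} and maps with a neutral fixed point \cite{Mur10}. For Anosov diffeomorphisms, the published convergence theorems change the method, by using Markov partitions \cite{Fro95} or by adding smoothing \cite{BKL02}; see the account in \cite{CF20}. In the other direction, Blank \cite[Lemma 4.13]{Bla01} found a discontinuous, uniquely ergodic interval map for which $\nu_n$ does not converge to the invariant measure. That measure is a point mass, so the map has no invariant density.

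These convergence theorems draw their compactness from expansion, convexity or hyperbolicity. They leave open whether the conjecture holds for a general ergodic map with a regular density. We answer this question and find the exact regularity required.

Throughout, $\rho$ is a probability density on $X$ that is positive almost everywhere, and $\mu=\rho\lambda$. If $f$ preserves $\mu$ and is ergodic, then $\rho$ is its only invariant density and $u_n$ is unique. Define
\[
S=S(\rho)=\begin{cases}
|D^s\log\rho|\big((0,1)\big)&\text{if $d=1$ and $\log\rho$ has bounded variation,}\\
0&\text{if $d\ge2$ and $\rho$ is constant,}\\
\infty&\text{otherwise,}
\end{cases}
\]
where $D^s$ is the singular part of the distributional derivative. Let $\Cm$ be the space of $\mu$-preserving continuous maps if $d=1$, and of $\mu$-preserving homeomorphisms if $d\ge2$, with the uniform topology. It is a Baire space, and its generic element is ergodic, by Bobok and Troubetzkoy \cite{BT20} for $d=1$ and by Oxtoby and Ulam \cite{OU41} for $d\ge2$.

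\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(a)] Every ergodic $\mu$-preserving Borel map satisfies
\[\limsup_{n\to\infty}\|u_n-\rho\|_1\le2\tanh(S/4).\]
If $S<\infty$, then $\nu_n\to\mu$ weakly.
\item[(b)] A generic $f\in\Cm$ satisfies
\[
\liminf_{n\to\infty}\|u_n-\rho\|_1=0,\qquad\limsup_{n\to\infty}\|u_n-\rho\|_1=2\tanh(S/4).
\]
If $S=\infty$, then for generic $f$ the weak limit points of $(\nu_n)$ are exactly the $f$-invariant probability measures.
\end{enumerate}
\end{theorem}

\begin{remark}
A generic $f\in\Cm$ has periodic points (see \cite{DF00} for $d\ge2$). Hence Ulam's conjecture holds for all ergodic maps preserving $\rho$ if and only if $S=0$, and its weak form holds for all of them if and only if $S<\infty$.
\end{remark}

\begin{remark}
On the interval, only the singular part of the derivative matters. A smooth positive density has $S=0$, however much it oscillates. A density with one jump, of ratio $16$, has $S=\log16$, and then the generic upper limit is exactly $6/5$.
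\end{remark}

\begin{remark}
Part (b) rests on the idea with which Maga and Szepessy \cite{MS26} showed that permutation entropy generically oscillates between its extreme growth rates. A quantity of fixed order depends continuously on the map, while a small perturbation can route the cells of a grid rigidly and redesign the map inside them. For round-off discretizations of generic conservative homeomorphisms, accumulation on all invariant measures was proved by Guih\'eneuf \cite{Gui15}. That construction does not carry over to Ulam's method, which is exact whenever $\rho$ is constant.
\end{remark}

Section \ref{sec:conv} contains two convergence theorems. The first one implies part (a). Write $\bar\rho_n$ for the function whose value on each cell of order $n$ is the mean of $\rho$ there.

\begin{theorem}\label{thm:interval}
Let $d=1$ and $S<\infty$. Every ergodic $\mu$-preserving Borel map satisfies
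\[
\limsup_{n\to\infty}\ \log\frac{\max(u_n/\bar\rho_n)}{\min(u_n/\bar\rho_n)}\le S.
\]
In particular, if $\log\rho$ is absolutely continuous, then $u_n\to\rho$ uniformly.
\end{theorem}

The map here may have zero entropy and need not be continuous anywhere. For example, the theorem covers every circle diffeomorphism that is $C^2$ conjugate to an irrational rotation.

The second theorem shows that smooth maps behave quite differently from generic homeomorphisms. Call a $C^1$ local diffeomorphism $f$ of $\T^d$ \emph{oblique} if for every $x$ and every coordinate hyperplane $H\subset\mathbb R^d$ there is $t\ge1$ such that $D_xf^t(H)$ is not a coordinate hyperplane. This holds, for instance, if each row of each $D_xf$ has at least two nonzero entries.

\begin{theorem}\label{thm:smooth}
Let $d\ge2$, let $\log\rho$ be Lipschitz, and let $f$ be an oblique $\mu$-preserving map. Then any sequence of Ulam densities $(u_n)$ is relatively compact in $L^1$, and its limit points are invariant densities. If $f$ is ergodic, then $u_n\to\rho$ in $L^1$.

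Obliqueness is a $C^1$-open condition. If $\rho\in C^\infty$, it is dense in the space of $\mu$-preserving $C^\infty$ diffeomorphisms.
\end{theorem}

We do not treat densities that vanish on a set of positive measure, and we do not decide the conjecture for every smooth map that fails to be oblique.

\section{Preliminaries}

\subsection{Ulam measures}

For a set $A$ of positive measure, $\mu_A$ is the normalized restriction of $\mu$ to $A$. We put $\bar\mu_n=\bar\rho_n\lambda$, and recall that $\bar\rho_n\to\rho$ in $L^1$. The norm of a measure is its total variation, and $\osc_I$ denotes essential oscillation on $I$.

The Ulam matrix of order $n$ of a Markov kernel $\kappa$ on $X$ has entries $n^d\int_{I_i}\kappa(x,I_j)\,dx$. An \emph{Ulam measure} of $\kappa$ is a probability measure that is uniform on each cell and whose cell masses form a stationary vector of this matrix. For a map $f$, stationarity means that
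\begin{equation}\label{eq:stat}
\nu(f^{-1}I)=\nu(I)\qquad\text{for every cell }I.
\end{equation}

Let $f$ be ergodic for $\mu$. For a finite measure $m$ equivalent to $\mu$, put $P^m_{ij}=m(I_i\cap f^{-1}I_j)/m(I_i)$. This matrix is irreducible: a closed set of states gives a union of cells $A$ with $A\subset f^{-1}A$ modulo null sets, and ergodicity applies. Let $\pi^m$ be its stationary vector. Then $\pi^\lambda_i=\nu_n(I_i)$ and $\pi^\mu_i=\mu(I_i)$.

The final inequality of the next lemma is a form of O'Cinneide's entrywise perturbation bound \cite{OCi93}. We also need the statement before it.

\begin{lemma}[Change of reference measure]\label{lem:cut}
Let $m'=e^{\psi}m$ with $\psi$ bounded, and put $w_i=\pi^{m'}_i/\pi^m_i$. Let $a_i\le1\le b_i$ be the essential infimum and supremum of $e^\psi$ on $I_i$, divided by its $m$-average on $I_i$. Then
\[a_iP^m_{ij}\le P^{m'}_{ij}\le b_iP^m_{ij},\]
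and $\bigcup_i[a_iw_i,b_iw_i]$ is an interval. In particular, $\log(\max w/\min w)\le\sum_i\osc_{I_i}\psi$.
\end{lemma}

\begin{proof}
The bounds on the entries follow from the definition. Suppose that the union is not an interval. Then for some $t$ the indices split into nonempty sets $A=\{i:a_iw_i>t\}$ and $B=\{i:b_iw_i<t\}$. A stationary chain carries the same flow from $A$ to $B$ as from $B$ to $A$. For $P^m$, call this flow $\Phi$; it is positive by irreducibility. For $P^{m'}$, the flow from $A$ to $B$ is greater than $t\Phi$ and the flow from $B$ to $A$ is less than $t\Phi$, a contradiction. The last claim follows by taking logarithms and adding the lengths of the intervals.
\end{proof}

\subsection{Oscillation of the density}

\begin{lemma}[Marked cells]\label{lem:marked}
Let $0<s<S$. For infinitely many $n$ one can mark $r=o(n^d)$ cells $Q_1,\dots,Q_r$ of order $n$ so that $\sum_a\osc_{Q_a}\log\rho>s$.
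\end{lemma}

\begin{proof}
Write $\phi=\log\rho$. First let $S<\infty$, so that $d=1$. By the Hahn decomposition and inner regularity, there are disjoint compact Lebesgue-null sets $K^\pm\subset(0,1)$ with $D\phi(K^+)-D\phi(K^-)>s$. Mark the cells whose closures meet $K^+\cup K^-$. There are $o(n)$ of them, and for large $n$ none meets both sets. The union of those meeting $K^\pm$ has $D\phi$-measure tending to $D\phi(K^\pm)$. Take $n$ prime. The sets of interior grid points are then disjoint for different $n$, so their $|D\phi|$-measures tend to zero. Since $\osc_I\phi\ge|D\phi(\operatorname{int}I)|$, the claim follows.

Now let $S=\infty$, and let $\Omega_n$ be the sum of $\osc_I\phi$ over all cells of order $n$. If $\Omega_n\to\infty$ along a subsequence, mark the $\lceil2sn^d/\Omega_n\rceil$ cells of largest oscillation (one cell if $\Omega_n=\infty$).

Otherwise $\Omega_n$ is eventually bounded, and $\phi$ is essentially bounded. Put $h=1/(n+1)$. The grids of orders $n$ and $n+1$ share no hyperplane inside $(0,1)^d$. So for almost every $x$ with $[x,x+he_k]\subset(0,1)^d$, this segment is covered by the interiors of at most two cells of each order, and $|\phi(x+he_k)-\phi(x)|$ is at most the sum of their oscillations. Each cell is used by a set of $x$ of measure at most $2n^{-d}$. Integrating over these $x$ gives
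\[
\frac1h\int|\phi(x+he_k)-\phi(x)|\,dx\le4n^{1-d}(\Omega_n+\Omega_{n+1}).
\]
Letting $n\to\infty$, we find that $\phi$ has bounded variation if $d=1$, and is constant if $d\ge2$. Both contradict $S=\infty$.
\end{proof}

\subsection{A coupling lemma}

\begin{lemma}\label{lem:coupling}
Let $f$ be continuous, let $m$ be an $f$-invariant probability measure of full support, and let $\delta>0$. Then $m$ has a weakly open neighborhood $\mathcal U$ with the following property. Any $\alpha,\beta\in\mathcal U$ have $\delta$-dense supports, and are the laws of random points $x,y$ with $\dist(f(x),y)\le\delta$ almost surely.
\end{lemma}

\begin{proof}
Choose $\gamma\le\delta/2$ so that $f$ maps $\gamma$-close points to $\delta/2$-close points. Let $0<\eta<\gamma/2$ be smaller than the $m$-measure of every ball of radius $\gamma/8$. Let $\mathcal U$ be the open Prokhorov ball of radius $\eta$ around $m$, and let $\alpha\in\mathcal U$.

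For a nonempty closed set $A$, write $A^\gamma$ for its closed $\gamma$-neighborhood. If $A^\gamma\ne X$, then by connectedness some point lies at distance $3\gamma/4$ from $A$. Thus $A^\gamma\setminus A^\eta$ contains a ball of radius $\gamma/8$, and $\alpha(A)\le m(A^\eta)+\eta\le m(A^\gamma)$. The inequality $\alpha(A)\le m(A^\gamma)$ is trivial if $A^\gamma=X$. By Strassen's theorem \cite{Str65}, its validity for all closed $A$ yields a coupling of $\alpha$ and $m$ at distance at most $\gamma$. In particular, the support of $\alpha$ is $\gamma$-dense.

Couple $x\sim\alpha$ with $x'\sim m$ in this way. Then couple $f(x')\sim m$ with $y\sim\beta$ in the same way.
\end{proof}

\section{Convergence theorems}\label{sec:conv}

\subsection{Arbitrary interval maps}

\begin{proof}[Proof of Theorem \ref{thm:interval}]
Since $\log\rho$ has bounded variation, $\rho$ is bounded, and $\rho\ge c$ for some $c>0$. Given $\varepsilon>0$, choose $\psi\in C^1[0,1]$ whose derivative is $\varepsilon$-close in $L^1$ to the absolutely continuous part of $D\log\rho$. Put $m=e^{-\psi}\mu$. The logarithm of the Lebesgue density of $m$ has variation at most $S+\varepsilon$. By Lemma \ref{lem:cut}, the numbers $\log(\pi^\lambda_i/\pi^m_i)$ lie in an interval of length $S+\varepsilon$. It therefore suffices to prove that
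\begin{equation}\label{eq:goal}
w_i:=\pi_i^m/\mu(I_i)\quad\text{satisfies}\quad\max w-\min w\to0,
\end{equation}
since the $\mu$-average of $w$ is $1$.

Apply Lemma \ref{lem:cut} to $\mu$ and $m$. As $\psi$ is Lipschitz, $w$ is bounded uniformly in $n$. Moreover, for a constant $C$ independent of $n$,
\begin{equation}\label{eq:theta}
P^m_{ij}=P^\mu_{ij}(1+\theta_{ij}),\qquad|w_i\theta_{ij}|\le C/n,\qquad\sum_jP^\mu_{ij}\theta_{ij}=0,
\end{equation}
and
\begin{equation}\label{eq:cover}
[\min w,\max w]\subset\bigcup_i\,[w_i-C/n,\ w_i+C/n].
\end{equation}
Let $(Y_t)$ be the stationary Markov chain with matrix $P^\mu$. We show that $w(Y_t)$ moves only diffusively, although $Y_t$ keeps visiting new cells. This forces the values of $w$ to cluster.

\subsubsection*{The values move diffusively}
We use a forward--backward martingale decomposition, in the spirit of Lyons and Zheng \cite{LZ88}. Put
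\[
D_t=w(Y_{t-1})\theta_{Y_{t-1}Y_t},\qquad B_t=w(Y_{t-1})+D_t-w(Y_t).
\]
By \eqref{eq:theta}, the $D_t$ are martingale differences bounded by $C/n$. Stationarity of $\pi^m$ says that $\E[w(Y_{t-1})+D_t\mid Y_t]=w(Y_t)$. By the Markov property, $\E[B_t\mid Y_t,Y_{t+1},\dots]=0$, so the $B_t$ are pairwise orthogonal too. Expanding the second moment of $w(Y_{t-1})+D_t=w(Y_t)+B_t$ in both ways gives $\E B_t^2=\E D_t^2$. Since $w(Y_t)-w(Y_0)=\sum_{k=1}^t(D_k-B_k)$, we obtain
\begin{equation}\label{eq:diff}
\E\big(w(Y_t)-w(Y_0)\big)^2\le4C^2t/n^2.
\end{equation}

\subsubsection*{The chain visits new cells}
We claim that $\Pb(Y_t=Y_0)\to0$ as $n\to\infty$, for each fixed $t\ge1$. Given the chain, choose $x_0$ and $x_t$ independently from $\mu$ conditioned on the cells $Y_0$ and $Y_t$. On $L^2(\mu)$, let $Ug=g\circ f$ and let $\Pi_n$ be the conditional expectation on the cells. As $\Pi_n\to\mathrm{Id}$ strongly, continuous functions $g,g'$ satisfy
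\[
\E\,g(x_0)g'(x_t)=\langle\Pi_ng,(\Pi_nU)^t\Pi_ng'\rangle\to\langle g,U^tg'\rangle.
\]
So $(x_0,x_t)$ converges in law to $(x,f^tx)$ with $x\sim\mu$. An ergodic nonatomic measure gives no mass to periodic points, so the limit law gives no mass to the diagonal. The claim follows, because $Y_t=Y_0$ implies $|x_0-x_t|\le1/n$.

\subsubsection*{Counting the values}
Fix a positive integer $L$ and put $T=L^3$. By \eqref{eq:diff}, for each $1\le t\le T$ the inequality $|w(Y_t)-w(Y_0)|\le L^2/n$ fails with probability at most $4C^2/L$. Hence, with probability at least $1-8C^2/L$, it holds for at least $T/2$ of these times. With probability $1-o(1)$, the states $Y_1,\dots,Y_T$ are distinct.

Call $i$ \emph{crowded} if at least $T/2$ indices $j$ satisfy $|w_j-w_i|\le L^2/n$. We have shown that $Y_0$ is crowded with probability at least $1-8C^2/L-o(1)$. Each cell has mass at least $c/n$, so at most $n(8C^2/L+o(1))/c$ indices are not crowded.

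Take a maximal family of crowded indices whose values are pairwise more than $2L^2/n$ apart. It has at most $2n/T$ members. By \eqref{eq:cover}, $[\min w,\max w]$ is covered by the intervals of radius $(2L^2+C)/n$ around their values, together with the intervals of radius $C/n$ around the uncrowded values. Therefore
\[
\max w-\min w\le\frac{4(2L^2+C)}{L^3}+\frac{16C^3}{cL}+o(1).
\]
Letting $n\to\infty$ and then $L\to\infty$ proves \eqref{eq:goal}.

If $\log\rho$ is absolutely continuous, then $S=0$. Thus $u_n/\bar\rho_n\to1$ uniformly, while $\bar\rho_n\to\rho$ uniformly.
\end{proof}

\subsection{Smooth maps of tori}

The proof below bounds a discrete $H^1$ norm. Invariant functions in $H^1$ play a similar role in the study of diffusion with a fast incompressible drift \cite{CKRZ08}. Here the diffusion comes only from the misalignment of the grid with its preimages.

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
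Let $\nu=u\lambda$ be an Ulam measure of order $n$. Put $w=u/\bar\rho_n$ and $v=\sqrt w$. These functions are constant on cells, and $\int v^2\,d\mu=1$. Constants below do not depend on $n$ or $\nu$.

\subsubsection*{Almost invariance}
By \eqref{eq:stat}, $w\circ f>0$ holds $\nu$-almost everywhere and $\int\log(w\circ f)\,d\nu=\int\log w\,d\nu$. So the relative entropy of $\nu$ with respect to the probability measure $(w\circ f)\mu$ is
\[
\int\log\frac{u}{\rho\cdot(w\circ f)}\,d\nu=-\int\log\frac{\rho}{\bar\rho_n}\,d\nu=O(n^{-2}).
\]
The last estimate holds because $\rho/\bar\rho_n-1$ is $O(1/n)$ and has Lebesgue mean zero on each cell, where $\nu$ is uniform. Relative entropy dominates the squared Hellinger distance, so $\|\sqrt{u/\rho}-v\circ f\|_{L^2(\mu)}=O(1/n)$. Also $\sqrt{u/\rho}=v(1+O(1/n))$. As $f$ preserves $\mu$, it follows that
\begin{equation}\label{eq:almost}
\|v\circ f^t-v\|_{L^2(\mu)}\le Ct/n\qquad(t\ge1).
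\end{equation}

\subsubsection*{Comparing adjacent cells}
Fix $k$ and let $H=\{z:z_k=0\}$. By obliqueness and compactness, there are $T$ and $c>0$ with the following property. For each $x$ there is $t\le T$ such that every row $\ell_1,\dots,\ell_d$ of $D_xf^t$, viewed as a linear form, has norm at least $c$ on $H$. All these rows have norm at most some $C_1$.

Let $I$ and $I'=I+e_k/n$ be adjacent cells, let $x$ be the center of their common face, and choose $t$ as above. The $l$-th coordinate of a lift of $f^t$ satisfies
\[
nf^t_l(x+z/n)=b_l+\ell_l(z)+o(1),
\]
uniformly in $x$ and in $z\in[-1,1]^d$, where $b_l=nf_l^t(x)$.

Choose $z$ uniformly in $H\cap[-1/4,1/4]^d$. Some coefficient of $\ell_l|_H$ has modulus at least $c/\sqrt d$. Conditioning on the other coordinates shows that $b_l+\ell_l(z)$ is within $\theta$ of an integer with probability at most $2\theta(1+4\sqrt d/c)$. So for a fixed small $\theta>0$, there is a $z$ for which all $d$ numbers $b_l+\ell_l(z)$ are more than $\theta$ away from the integers.

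Put $\eta=\min\{1/4,\theta/(2C_1)\}$, and let $B\subset I\cup I'$ be the open ball of radius $\eta/n$ around $x+z/n$. For large $n$, the set $f^t(B)$ lies in a single cell. Thus $v\circ f^t$ is constant on $B$, while $v$ takes the values $v(I)$ and $v(I')$ on the two halves of $B$. Consequently
\[
\frac{\lambda(B)}4|v(I)-v(I')|^2\le\sum_{t=1}^T\int_{I\cup I'}|v\circ f^t-v|^2\,d\lambda.
\]
Summing over $I$, and using \eqref{eq:almost} and $\inf\rho>0$, we get $\|v(\cdot+e_k/n)-v\|_2\le C_2/n$.

\subsubsection*{Compactness}
Since $v$ is constant on cells, the last bound gives
\[\|v(\cdot+he_k)-v\|_2\le C_2\big(h+\sqrt{h/n}\big)\qquad(h>0).\]
By the Kolmogorov--Riesz theorem, the functions $v=v_n$ form a relatively compact sequence in $L^2$. Any limit point $v_\infty$ is invariant by \eqref{eq:almost}. Along the corresponding subsequence, $u_n=v_n^2\bar\rho_n\to v_\infty^2\rho$ in $L^1$, and this is an invariant density. If $f$ is ergodic, then $v_\infty=1$.

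\subsubsection*{Obliqueness is open and dense}
The property defining $T$ and $c$ persists, with $c/2$ in place of $c$, under $C^1$-small perturbations. This proves openness.

Now let $\rho$ be smooth. If a diffeomorphism $f$ is not oblique, then for some $x$ and some coordinate hyperplane $H$ one of the following holds:
\begin{itemize}
\item $x,fx,f^2x$ are distinct, and $D_xf^t(H)$ is a coordinate hyperplane for $t=1,2,3$;
\item $x$ has least period $p\in\{1,2\}$, and $D_xf(H)$ is a coordinate hyperplane.
\end{itemize}
After fixing the finitely many choices of hyperplanes and of $p$, these are systems of $3(d-1)$ and $2d-1$ equations in $x$, respectively. Both numbers exceed $d$.

A compactly supported divergence-free vector field, divided by $\rho$, generates a $\mu$-preserving flow. Such a field can be supported arbitrarily near a given point. It can take any value there, or vanish there with any traceless derivative. Precompose $f$ with flows of this kind supported near the distinct orbit points involved. Fields vanishing at these points vary the hyperplanes one after another, in all directions, without moving the orbit. In the second system, the value of the field at $x$ varies $f^p(x)$ in all directions. So near any solution, the equations define a submersion in finitely many parameters.

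The solutions whose orbit points are at mutual distances at least $1/j$ form a compact set, so one finite-dimensional family serves for all of them. By parametric transversality, almost every small parameter removes these solutions. Their absence is thus an open and dense condition for each $j$, and Baire's theorem finishes the proof.
\end{proof}

\section{Generic Behavior of Ulam's Method}

The argument follows the plan of \cite[Section 4]{MS26}: continuity at a fixed order gives open sets, and perturbations on a fine grid give density. We take two more devices from that paper. Steep segments over small gaps make a discontinuous model continuous, and rapid oscillation inside a cell imitates a random choice. The further ingredient needed here is a chain of almost invariant sets that amplifies the small differences between $\mu$ and $\lambda$ inside cells.

For a norm-open set $O$ of probability measures, put
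\[
\mathcal Z_n(O)=\{f\in\Cm:\text{all Ulam measures of $f$ of order $n$ lie in }O\}.
\]

\begin{lemma}\label{lem:open}
The set $\mathcal Z_n(O)$ is open.
\end{lemma}

\begin{proof}
For $f\in\Cm$, the preimages of the cell boundaries are null sets. By dominated convergence, the Ulam matrix of order $n$ depends continuously on $f$. Moreover, a limit of stationary vectors of converging stochastic matrices is stationary for the limit matrix.
\end{proof}

We say that a Markov kernel $\kappa$ \emph{$\delta$-follows} $f$ if it preserves $\mu$ and, for almost every $x$, the measure $\kappa(x,\cdot)$ is carried by the closed $\delta$-ball around $f(x)$.

\begin{lemma}[Realization]\label{lem:real}
For $f\in\Cm$ and $\varepsilon>0$ there is $\delta>0$ with the following property. If $\kappa$ $\delta$-follows $f$ and all its Ulam measures of order $n$ lie in $O$, then some $h\in\mathcal Z_n(O)$ is within $\varepsilon$ of $f$.
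\end{lemma}

\begin{proof}
For large $k$ we construct $h_k\in\Cm$, within $\varepsilon$ of $f$, such that
\begin{equation}\label{eq:match}
\Big|\mu(K\cap h_k^{-1}I_j)-\int_K\kappa(x,I_j)\,d\mu(x)\Big|\le\frac{\mu(K)}k
\end{equation}
for all cells $K$ of order $kn$ and $I_j$ of order $n$. This suffices. Indeed, $1_{I_i}/\rho$ is the $L^1(\mu)$ limit of its conditional expectations on the cells $K$. So \eqref{eq:match} gives $\lambda(I_i\cap h_k^{-1}I_j)\to\int_{I_i}\kappa(x,I_j)\,dx$. The Ulam matrices of $h_k$ thus converge to that of $\kappa$, and $h_k\in\mathcal Z_n(O)$ for large $k$.

\emph{The case $d=1$.} Use the distribution function of $\mu$ as a coordinate. Then $\mu$ is Lebesgue measure, and $\kappa$ $\gamma$-follows $f$ for some $\gamma<1$ that tends to zero with $\delta$. Let $\Gamma(y,\cdot)$ be the law of $y$ plus a uniform variable on $[-\gamma,\gamma]$, reflected at $0$ and $1$. This kernel preserves $\mu$. Put
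\[
\sigma_K=\int_K\Big[\Big(1-\frac1k\Big)\kappa(x,\cdot)+\frac1k\Gamma(f(x),\cdot)\Big]\,d\mu(x).
\]
Then $\sum_K\sigma_K=\mu$, so $\sigma_K$ has no atoms. Its support $N_K$ is the closed $\gamma$-neighborhood of the interval $f(K)$ in $[0,1]$. Hence its normalized distribution function $F_K:N_K\to[0,1]$ is a homeomorphism.

For $a\le b$ in $[0,1]$, the path through $a,0,a,b,1,b$ with successive speeds $2,2,1,2,2$ is a continuous Lebesgue-preserving map $z_{a,b}:[0,1]\to[0,1]$ from $a$ to $b$. For $a>b$, reverse $z_{b,a}$. On the closure of $K$, define $h_k$ as the increasing affine map onto $[0,1]$, followed by $z_{a,b}$, followed by $F_K^{-1}$. Choose $a,b$ so that $h_k=f$ at both endpoints.

Then $h_k$ is continuous and sends $\mu|_K$ to $\sigma_K$. So it preserves $\mu$ and satisfies \eqref{eq:match}. Since $h_k(K)\subset N_K$, it is within $\varepsilon$ of $f$ when $\delta$ is small and $k$ is large.

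\emph{The case $d\ge2$.} We use the measure-preserving Lusin theorem \cite[Chapters 6 and 10]{AP00}. It states that for each $\varepsilon'>0$ there is $\delta'>0$ such that every automorphism of $(X,\mu)$ moving almost all points by less than $\delta'$ is a limit in measure of $\mu$-preserving homeomorphisms moving all points by less than $\varepsilon'$.

The numbers $\int_K\kappa(x,K')\,d\mu(x)$ have row sums $\mu(K)$ and column sums $\mu(K')$. So there is an automorphism $g$ of $(X,\mu)$ that sends exactly this much of $K$ into $K'$, for all cells $K,K'$ of order $kn$. It satisfies \eqref{eq:match} with zero error, and it is almost everywhere within $2\delta$ of $f$ for large $k$. Apply the Lusin theorem to $f^{-1}g$ and compose with $f$. For small $\delta$, this shows that $g$ is a limit in measure of elements of $\Cm$ within $\varepsilon$ of $f$. Cell boundaries are null, so a close enough element satisfies \eqref{eq:match}.
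\end{proof}

The next lemma is the main construction. Ulam's method overestimates the flow out of the parts of a cell where $\rho$ is low, and underestimates the flow out of the parts where it is high. We place these errors in series. The effect resembles the way in which uneven noise along a barrier shifts the populations on its two sides \cite{Lan75}.

\begin{lemma}[Amplification]\label{lem:amp}
Let $f\in\Cm$ and $\varepsilon>0$, and let $m$ be an $f$-invariant probability measure of full support. Then $\mu$ and $m$ have weakly open neighborhoods $\mathcal U$ and $\mathcal U'$ with the following property.

Let $0<s<S$, and let $W$ be a Borel set with $0<\mu(W)<1$, $\mu_{X\setminus W}\in\mathcal U$ and $\mu_W\in\mathcal U'$. For infinitely many $n$ there are a partition of $X$ into unions of cells $G_0,\dots,G_{r+1}$ and a probability measure $\nu=\sum_aw_a\,\bar\mu_n|_{G_a}$ such that:
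\begin{enumerate}
\item[(i)] $\mu(G_0\mathbin\triangle(X\setminus W))+\mu(G_{r+1}\mathbin\triangle W)\to0$ along these $n$;
\item[(ii)] $w_0\le w_1\le\dots\le w_{r+1}$ and $w_{r+1}\ge e^sw_0$;
\item[(iii)] for every norm-open $O\ni\nu$, some $h\in\mathcal Z_n(O)$ is within $\varepsilon$ of $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\delta$ from Lemma \ref{lem:real}. Take $\mathcal U,\mathcal U'$ from Lemma \ref{lem:coupling}, applied with $\delta/4$ to $\mu$ and to $m$. Let $n$ be large, with marked cells $Q_1,\dots,Q_r$ as in Lemma \ref{lem:marked}.

\subsubsection*{The groups}
Let $J_1,J_2,\dots$ be the cells of a fixed large order, and let $\theta>0$ be small. We choose them so that $\mathcal U$ contains every probability measure $\alpha$ with $(1+\theta)^{-1}\le\alpha(J_l)/\mu(J_l)\le1+\theta$ for all $l$. Put $c=\min_l\mu(J_l)$.

Call a cell of order $n$ \emph{light} if its $\mu$-mass is at most $Rn^{-d}$. The other cells have total Lebesgue measure at most $1/R$. We can therefore fix $R$, independent of $n$, so that their total $\mu$-mass is less than $c/2$. Put
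\[t_a=\frac{\mu(Q_a)+Rn^{-d}}{\theta c}.\]
Then $\sum_at_a\to0$, because $r=o(n^d)$ and $\mu\ll\lambda$.

For $a=1,\dots,r$ in turn, let $G_a$ consist of $Q_a$ and, for each $l$, of unused light unmarked cells inside $J_l$ with total mass between $t_a\mu(J_l)$ and $t_a\mu(J_l)+Rn^{-d}$. This is possible for large $n$: the total demand is $o(1)$, while the supply in $J_l$ is at least $c/2-o(1)$. We have
\[t_a\mu(J_l)\le\mu(G_a\cap J_l)\le(1+\theta)t_a\mu(J_l),\]
so $\mu_{G_a}\in\mathcal U$.

Put each remaining cell $I$ into $G_{r+1}$ if $\mu_I(W)>1/2$, and into $G_0$ otherwise. The conditional expectations of $1_W$ on the cells converge in $L^1(\mu)$, so (i) holds. In particular, $\mu_{G_0}\in\mathcal U$ and $\mu_{G_{r+1}}\in\mathcal U'$ for large $n$. From now on $n$ is fixed.

\subsubsection*{The links}
For $1\le a\le r$, let $E_a^+\subset Q_a$ be a sublevel set of $\rho|_{Q_a}$, and let $E_a^-\subset Q_a$ be a superlevel set, both of positive measure. Put $c_a^\pm=\bar\mu_n(E_a^\pm)/\mu(E_a^\pm)$, so that $c_a^-\le1\le c_a^+$. By taking the levels close to the essential infimum and supremum, we arrange that
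\begin{equation}\label{eq:gain}
\prod_{a=1}^rc_a^+/c_a^->e^s.
\end{equation}
Put also $E_0^+=G_0$, $E_{r+1}^-=G_{r+1}$ and $c_0^+=c_{r+1}^-=1$.

Let $\tau>0$ be small. Assign a point $x\in G_a$ to the group $a\pm1$, if that group exists, with probability $\tau1_{E_a^\pm}(x)/\mu(E_a^\pm)$. Otherwise assign it to the group $a$. Let $\beta_b(x)$ be the probability that $x$ is assigned to $b$. Each link carries $\mu$-mass $\tau$ in both directions, so $\alpha_b=\beta_b\mu/\mu(G_b)$ is a probability measure. It tends to $\mu_{G_b}$ in norm as $\tau\to0$.

Lemma \ref{lem:coupling} now gives random points $x\sim\alpha_b$ and $y\sim\mu_{G_b}$ with $\dist(f(x),y)\le\delta/4$. For cells with $\alpha_b(I_i)>0$, put $A^b_{ij}=\Pb(y\in I_j\mid x\in I_i)$.

The set $G_b$ is $\delta/4$-dense and $X$ is connected. So the graph joining cells of $G_b$ at distance at most $\delta/2$ is connected. Let $M^b$ be the lazy Metropolis chain on this graph with stationary vector $(\mu_{G_b}(I_i))_i$. It is irreducible, has positive diagonal, and does not depend on $\tau$. Define
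\[
\kappa_\tau(x,\cdot)=\sum_b\beta_b(x)\sum_j(A^bM^b)_{ij}\,\mu_{I_j}\qquad(x\in I_i).
\]
The $b$-th term sends $\mu$ to $\mu|_{G_b}$, so $\kappa_\tau$ preserves $\mu$. It sends $x$ to within $3\delta/4+o(1)$ of $f(x)$, where the error depends only on the size of the cells. Hence it $\delta$-follows $f$ if $n$ was chosen large enough.

\subsubsection*{The Ulam measures}
Let $\nu^\tau$ be any Ulam measure of $\kappa_\tau$ of order $n$. The flows out of and into $G_0\cup\dots\cup G_a$ are equal, so
\begin{equation}\label{eq:balance}
\frac{\nu^\tau(E_a^+)}{\mu(E_a^+)}=\frac{\nu^\tau(E_{a+1}^-)}{\mu(E_{a+1}^-)}\qquad(0\le a\le r).
\end{equation}
Let $\tau\to0$ along a sequence on which $\nu^\tau$ converges to some $\nu$, and on which the rows of each $A^b$ indexed by cells of $G_b$ converge to a matrix $\bar A^b$. The Ulam matrices converge to the block diagonal matrix with blocks $\bar A^bM^b$. Both factors preserve the positive vector $(\mu_{G_b}(I_i))_i$.

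Each block is irreducible. Indeed, a nonempty closed set of states for $\bar A^bM^b$ is closed for $\bar A^b$, as $M^b$ has positive diagonal. Since $\bar A^b$ preserves a positive vector, every state of this set is reached from within the set by one step of $\bar A^b$. So the set is closed for $M^b$, and contains all states.

It follows that $\nu=\sum_aw_a\bar\mu_n|_{G_a}$ for some numbers $w_a\ge0$. In the limit, \eqref{eq:balance} becomes
\[w_ac_a^+=w_{a+1}c_{a+1}^-.\]
These equations determine the probability measure $\nu$, and with \eqref{eq:gain} they give (ii). Thus all Ulam measures of $\kappa_\tau$ tend to $\nu$ as $\tau\to0$, and Lemma \ref{lem:real} gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) There is nothing to prove if $S=\infty$. If $\rho$ is constant, then $u_n=\rho$. So let $d=1$ and $S<\infty$, and fix $s>S$. By Theorem \ref{thm:interval}, for large $n$ the function $w=u_n/\bar\rho_n$ takes values in an interval $[a,ae^s]$. Its $\bar\mu_n$-mean is $1$. By convexity of $|w-1|$ and the inequality $ae^s+a^{-1}\ge2e^{s/2}$,
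\[
\|u_n-\bar\rho_n\|_1\le\frac{2(1-a)(ae^s-1)}{a(e^s-1)}\le\frac{2(e^{s/2}-1)^2}{e^s-1}=2\tanh(s/4).
\]
This proves the bound.

The densities $u_n$ are also uniformly bounded. By \eqref{eq:stat}, $\int(g\circ f-g)u_n\,d\lambda\to0$ for continuous $g$. So every weak-$*$ limit point of $(u_n)$ in $L^\infty$ is an invariant density, and equals $\rho$ by ergodicity.

(b) By Lemma \ref{lem:open}, the sets $\mathcal Z_{>N}(O)=\bigcup_{n>N}\mathcal Z_n(O)$ are open. We consider three kinds of $O$.

\emph{The lower limit.} Let $O=\{\nu:\|\nu-\mu\|<\eta\}$ with $\eta>0$, and let $f\in\Cm$ be ergodic. For $x\in I_i$ put $\kappa(x,\cdot)=f_*\mu_{I_i}$. For large $n$, this kernel $\delta$-follows $f$. Its Ulam matrix is $P^\mu$, so its only Ulam measure is $\bar\mu_n$, which lies in $O$ for large $n$. Ergodic maps are dense, so Lemma \ref{lem:real} shows that $\mathcal Z_{>N}(O)$ is dense. Intersecting over $N$ and rational $\eta$ gives the lower limit.

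\emph{The upper limit.} By (a) we may assume that $S>0$. Let $O=\{\nu:\|\nu-\mu\|>\eta\}$, where $\eta<2\tanh(s/4)$ and $0<s<S$. Given $f$ and $\varepsilon$, apply Lemma \ref{lem:amp} with $m=\mu$. Put $p=e^{s/2}/(1+e^{s/2})$. Choose $W$ to contain the fraction $1-p$ of the $\mu$-mass of each cell of a fixed order. If this order is large, then $W$ satisfies the hypotheses. By (i) and (ii),
\[
1\ge w_0\big(\mu(G_0)+e^s\mu(G_{r+1})\big)=w_0\big(e^{s/2}+o(1)\big).
\]
Hence
\[
\|\nu-\mu\|\ge2(1-w_0)\mu(G_0)\ge2p(1-e^{-s/2})-o(1)=2\tanh(s/4)-o(1).
\]
So $\nu\in O$ for large $n$, and $\mathcal Z_{>N}(O)$ is dense by (iii). Intersecting over $N$ and rational $\eta<2\tanh(S/4)$, and using (a), gives the upper limit.

\emph{The limit points.} Let $S=\infty$. For continuous $f$, all weak limit points of $(\nu_n)$ are invariant, by \eqref{eq:stat}. For the converse, let $O$ be weakly open, and suppose that $f\in\Cm$ has an invariant measure in $O$. We claim that $f$ lies in the closure of $\mathcal Z_{>N}(O)$.

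Mixing the invariant measure with a little of $\mu$ gives an invariant $m\in O$ of full support. Fix $\varepsilon$, and take $\mathcal U,\mathcal U'$ from Lemma \ref{lem:amp}. Choose $W$ with $\mu(W\cap J)=q\,m(J)$ for all cells $J$ of a fixed order. If this order is large and $q>0$ is then taken small, $W$ exists, $\mu_W\in O\cap\mathcal U'$ and $\mu_{X\setminus W}\in\mathcal U$. Apply the lemma with a large $s$. We have $w_{r+1}\le1/\mu(G_{r+1})$, and the groups $G_1,\dots,G_r$ have total $\mu$-mass $o(1)$. So (ii) gives
\[
\nu(X\setminus G_{r+1})\le w_0+o(1)\,w_{r+1}\le e^{-s}/q+o(1).
\]
The normalized restriction of $\nu$ to $G_{r+1}$ tends to $\mu_W$ in norm. Thus $\nu\in O$ when $s$, and then $n$, are large enough. The claim follows from (iii).

Finally, let $O',O$ belong to a countable base of the weak topology, with $\overline{O'}\subset O$. The maps with no invariant measure in $\overline{O'}$ form an open set. By the claim, its union with $\mathcal Z_{>N}(O)$ is open and dense. If an ergodic $f$ lies in all these unions, then every neighborhood of each of its invariant measures contains $\nu_n$ for infinitely many $n$.
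\end{proof}

\section*{Declaration of AI usage}

This paper, including its proofs, was written by an AI system. It has not been refereed.

\end{document}
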